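\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
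\newtheorem*{hypothesis*}{Hypothesis}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Bifurcation of bounded entire solutions from the essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Topological bifurcation criteria for nonautonomous differential equations usually presuppose that the linearization is a Fredholm operator. This excludes every loss of hyperbolicity in almost periodic or, more generally, recurrent equations.

We remove the Fredholm assumption for Hamiltonian Carath\'eodory equations. If the linearization depends monotonically on the parameter, then every boundary point of its spectrum is a bifurcation value of bounded entire solutions in the hull. No condition is imposed on the type of the spectrum, on the recurrence of the coefficients, or on the sign of the nonlinearity. For one degree of freedom, every change of the rotation number forces a global branch in the bifurcation diagram, and the bifurcation values of an almost periodic Sturm--Liouville problem fill its entire spectrum. For two or more degrees of freedom, a limit periodic example shows that interior points of the spectrum need not be bifurcation values.
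\end{abstract}

\maketitle

\section{Introduction}

A basic aim of bifurcation theory is to predict new solutions of a nonlinear problem from its linearization alone. For nonautonomous differential equations the solutions in question are the bounded entire ones \cite{APR}, and the most general predictions come from Fredholm theory. Longo, P\"otzsche and Skiba \cite{LPS}, building on \cite{PS}, proved that a sign change in an Evans function creates a global continuum of homoclinic solutions. Their setting has been extended to several parameters \cite{SSW}, and for Hamiltonian systems the spectral flow gives a finer local criterion \cite{FPR,Pej}. These criteria require exponential dichotomies on both halflines for every value of the parameter. But suppose that an equation is recurrent, for instance periodic, almost periodic, or a typical realization of a stationary process. Then a dichotomy on a halfline extends to the whole line, and an Evans function has no zeros. Such equations can lose hyperbolicity only through the essential spectrum, where the Fredholm approach does not apply.

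We study this situation for Hamiltonian Carath\'eodory equations
\begin{equation}
\tag{$C_\lambda$}\label{cde}
\dot x=J\nabla H(t,x,\lambda)
\end{equation}
in $\R^{2n}$ with a real parameter $\lambda$ and the trivial solution. The model case is
\begin{equation}\label{model}
-\ddot u+Q(t)u+\nabla F(t,u,\lambda)=\lambda u,\qquad u\in\R^n,
\end{equation}
where $Q$ is a bounded measurable function with values in the symmetric matrices and $\nabla F=o(\abs u)$.

For potential operators, every isolated eigenvalue of finite multiplicity is a bifurcation value, whatever the nonlinearity. This is the theorem of B\"ohme \cite{Boe} and Marino \cite{Mar}, which Rabinowitz \cite{Rab77} refined to an alternative with three cases. The search for a counterpart in the essential spectrum is surveyed in \cite{Stu}. The closest results concern decaying solutions near the edge of a spectral gap \cite{HKS,BJ,GJ}. They also cover partial differential equations, but they need a nonlinear potential with a favorable sign along suitable test functions, and they obtain compactness from periodicity or decay. For almost periodic coefficients, homoclinic solutions were found in \cite{STT,Pan} for superlinear terms of one sign. The Conley index of skew-product flows \cite{War,LW} needs no Fredholm property. However, the bifurcation results derived from it typically exploit a change in the number of unstable directions, and for \eqref{cde} this number is $n$ in every gap.

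Let $\fC$ be the set of parameters for which the linearization of \eqref{cde} has no exponential dichotomy on $\R$. For \eqref{model} this is the spectrum of $-\mathrm d^2/\mathrm dt^2+Q$. Let $\fB$ be the set of parameters at which nontrivial bounded entire solutions bifurcate from $0$ in the supremum norm. As in the linear theory of Sacker and Sell \cite{SS}, we admit solutions of all equations in the hull of \eqref{cde}. Our first result, Thm.~\ref{thm:edge}, states that
\begin{equation}\label{main}
\partial\fC\subseteq\fB\subseteq\fC
\end{equation}
whenever the linearization depends monotonically on $\lambda$. It treats isolated eigenvalues, band edges and all points of a Cantor spectrum alike, and it extends the alternative of \cite{Rab77} to every edge of a gap. Our second result, Thm.~\ref{thm:global}, is global. For $n=1$, any change of the rotation number forces a branch that is unbounded or returns to the trivial solution. Neither monotonicity nor hyperbolicity at a single parameter is assumed. For \eqref{model} with a scalar almost periodic potential, it yields $\fB=\fC$ and an unbounded branch for every positive rotation number. This is an aperiodic counterpart of Rabinowitz's theorem \cite{Rab71} on nonlinear Sturm--Liouville problems. Finally, for every $n\geq2$, Thm.~\ref{thm:example} gives an equation with $\fC=\R$ and $\fB=\emptyset$. So \eqref{main} cannot be improved in general, and the global theorem holds precisely for one degree of freedom.

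There are two main ingredients:
\begin{itemize}
\item Near the edge of a gap, the dual action of Clarke and Ekeland \cite{CE,CES} has a positive Hessian on one side. It has no compactness properties, and small functions can have large action. What replaces compactness is that time is one-dimensional: cutting a function at one instant changes the action only by the square of its local size. This gives a mountain pass of arbitrarily small height, or else it keeps constrained minimizers away from their constraint. Cutting arguments for minimizers are familiar from Aubry--Mather theory \cite{AL}. To make solutions homoclinic we use the monotonicity trick of Struwe \cite{Str} and Jeanjean \cite{Jea}.

\item In the plane, preservation of area provides arcs of solutions that stay in a given disc for a long time and then leave it. This idea goes back to Birkhoff \cite{Bir}. We use two such arcs as boundary conditions, let the parameter vary slowly in time, and count windings. The conclusion is related to the theorem of Le Calvez and Yoccoz \cite{LY} on locally maximal fixed points, but no periodicity is available here.
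\end{itemize}

The scope of the results is as follows. Bifurcating solutions need not be homoclinic (see Ex.~\ref{ex:auto}). They solve \eqref{cde} itself in the cases listed in Thm.~\ref{thm:edge}, and otherwise an equation in its hull. The global branches are connected sets in the usual diagram of amplitude against parameter. We do not claim connectedness in a function space, which already fails for potential operators in finite dimensions \cite{Boe}.

Sect.~\ref{sec2} fixes the hypotheses and the notion of bifurcation. The variational arguments are in Sect.~\ref{sec3} and the planar ones in Sect.~\ref{sec4}. The main theorems follow in Sect.~\ref{sec5}, and Sect.~\ref{sec6} shows their sharpness. Two appendices record the facts needed from topological dynamics and plane topology.

\subsection*{Notation}
We write $\abs{\cdot}$ and $\ip{\cdot,\cdot}$ for the Euclidean norm and inner product, and $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$. Under the identification $\R^{2n}=\C^n$, the matrix $J$ is multiplication by $i$. The symbols $\nabla$ and $\nabla^2$ refer to the state variable, $1_I$ is the indicator function of a set $I$, and $s^+:=\max\set{s,0}$.

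\subsection*{Function spaces}
Functions are defined on $\R$ unless stated otherwise. The norms of $L^2$ and $L^\infty$ are $\norm{\cdot}_2$ and $\norm{\cdot}_\infty$, and $\ip{\cdot,\cdot}_2$ is the inner product of $L^2$. Elements of the Sobolev space $W^{1,2}$ are taken to be continuous. They vanish at $\pm\infty$.

\section{Hamiltonian Carath\'eodory equations}\label{sec2}

\begin{hypothesis*}[$\mathbf{H_0}$]
The function $H:\R\times\R^{2n}\times\R\to\R$ is measurable in $t$ and of class $C^2$ in $x$, with $H(t,0,\lambda)=0$ and $\nabla H(t,0,\lambda)=0$. On every compact subset of $\R^{2n}\times\R$, the functions $\nabla^2H(t,\cdot,\cdot)$, $t\in\R$, are uniformly bounded and equicontinuous.
\end{hypothesis*}

A prescribed branch of bounded solutions, as considered in \cite{LPS}, reduces to the trivial one by passing to the equation of perturbed motion, which is again Hamiltonian.

Put $\theta_sH:=H(s+\cdot,\cdot,\cdot)$. The \emph{hull} $\sH$ is the closure of $\set{\theta_sH:s\in\R}$ with respect to convergence of all integrals $\int_a^b\nabla^jH(t,x,\lambda)\dd t$, $j=0,1,2$. It is a compact metrizable space, $\theta$ is a continuous flow on it, and its elements satisfy $(H_0)$ with common bounds and moduli of continuity (see App.~\ref{appA}). Each $p\in\sH$ defines an equation and its linearization,
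\[
(C_\lambda^p)\quad\dot x=J\nabla p(t,x,\lambda),\qquad\qquad
(V_\lambda^p)\quad\dot x=J\nabla^2p(t,0,\lambda)x.
\]
We call $H$ \emph{recurrent} if, for each neighborhood $O$ of $H$ in $\sH$, the set $\set{t:\theta_tH\in O}$ is unbounded above and below. A solution is \emph{homoclinic} if it is nontrivial and tends to $0$ as $t\to\pm\infty$.

\begin{lemma}[compactness]\label{lem:comp}
Let $(H_0)$ hold and $p_k\in\sH$. Let $\lambda_k(\cdot)$ be continuous functions converging locally uniformly to a constant $\lambda$. Let $x_k$ be uniformly bounded, locally absolutely continuous functions on intervals that exhaust $\R$. If
\[
\dot x_k-J\nabla p_k(\cdot,x_k,\lambda_k)\to0\quad\text{in }L^1_{loc},
\]
then along a subsequence $p_k\to p$, and $x_k$ converges locally uniformly to an entire solution of $(C_\lambda^p)$.
\end{lemma}
\begin{proof}
The $x_k$ are equicontinuous on compact intervals, so we may assume $p_k\to p$ and $x_k\to x$ locally uniformly. In $\int_a^b\nabla p_k(t,x_k(t),\lambda_k(t))\dd t$, replace $\lambda_k$ by $\lambda$ and $x_k$ by a step function close to $x$. The error is uniformly small for large $k$, and the new integrals converge by the definition of $\sH$. Hence $x$ satisfies the integral form of $(C_\lambda^p)$.
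\end{proof}

The \emph{bifurcation diagram} of \eqref{cde} is
\[
\cD:=\set{(\lambda,\norm x_\infty):\ x\neq0\text{ is a bounded entire solution of }(C_\lambda^p)\text{ for some }p\in\sH}.
\]
The sets of \emph{bifurcation values} and of \emph{critical values} are
\[
\fB:=\set{\lambda:(\lambda,0)\in\overline{\cD}},\qquad
\fC:=\set{\lambda:(V_\lambda^H)\text{ has no exponential dichotomy on }\R}.
\]
Equivalently (see App.~\ref{appA}), $\lambda\in\fC$ means that the selfadjoint operator
\[
L_\lambda:=-J\tfrac{\mathrm d}{\mathrm dt}-\nabla^2H(\cdot,0,\lambda):W^{1,2}\subset L^2\to L^2
\]
is not invertible. The components of $\R\setminus\fC$ are called \emph{gaps}.

\begin{proposition}\label{prop:nec}
If $(H_0)$ holds, then $\cD$ is closed in $\R\times(0,\infty)$, the sets $\fB$ and $\fC$ are closed, and $\fB\subseteq\fC$.
\end{proposition}
\begin{proof}
If $\lambda_k\to\lambda$ and the corresponding solutions satisfy $\norm{x_k}_\infty\to r>0$, shift them so that $\abs{x_k(0)}\to r$. Lemma~\ref{lem:comp} gives $(\lambda,r)\in\cD$. The set $\fB$ is closed by definition, and $\fC$ because invertibility is an open condition. For $\lambda^\ast\notin\fC$, all equations $(V_{\lambda^\ast}^p)$ have dichotomies with the same constants. So there is an $M$ such that bounded entire solutions of $(C_\lambda^p)$ satisfy
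\[
\norm x_\infty\leq M\norm{\nabla p(\cdot,x,\lambda)-\nabla^2p(\cdot,0,\lambda^\ast)x}_\infty.
\]
The right-hand side is at most $\frac12\norm x_\infty$ if $\norm x_\infty$ and $\abs{\lambda-\lambda^\ast}$ are small. Thus $\lambda^\ast\notin\fB$.
\end{proof}

The next hypothesis says that $\lambda$ acts like a spectral parameter.

\begin{hypothesis*}[$\mathbf{H_1}$]
One has $H(t,x,\lambda)=\frac12\ip{A(t)x,x}+U(t,\Pi x,\lambda)$. Here $A$ is bounded, measurable and symmetric, $\Pi\in\R^{d\times2n}$ satisfies $\abs\Pi\leq1$, and $U$ has the properties in $(H_0)$ on $\R^d$. For all $\lambda<\lambda'$ there is a $c>0$ with
\[
\nabla^2U(t,0,\lambda')-\nabla^2U(t,0,\lambda)\geq cI_d\quad\text{for all }t\in\R.
\]
\end{hypothesis*}

The following condition is needed only to obtain homoclinic solutions.

\begin{hypothesis*}[$\mathbf{H_2}$]
For each compact parameter interval there are $c,r>0$ such that, for all $\lambda\leq\lambda'$ in it, $U(t,y,\lambda')-U(t,y,\lambda)\geq c(\lambda'-\lambda)\abs y^2$ holds for $t\in\R$ and $\abs y\leq r$.
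\end{hypothesis*}

With $\Pi=I_{2n}$, Hypothesis $(H_1)$ admits every Hamiltonian whose Hessian at $0$ increases strictly with $\lambda$, uniformly in $t$. Equation \eqref{model} corresponds to $x=(\dot u,u)$, $\Pi x=u$ and $U=\frac\lambda2\abs u^2-F$, where $F$ has the properties in $(H_0)$ and $\nabla^2F(t,0,\lambda)=0$. It satisfies $(H_2)$ if $F$ does not depend on $\lambda$.

\section{The dual action}\label{sec3}

Throughout this section $(H_0$--$H_1)$ hold, and $\lambda_1<\lambda^\ast$ satisfy $[\lambda_1,\lambda^\ast)\cap\fC=\emptyset$ and $\lambda^\ast\in\fC$. Define
\[
\Gamma:=L_{\lambda_1}^{-1}\Pi^T,\qquad K:=\Pi\Gamma.
\]
These are integral operators with kernels of order $e^{-\alpha\abs{t-s}}$ for some $\alpha>0$, and $K$ is selfadjoint on $L^2=L^2(\R,\R^d)$. We measure the local size of a function $v$ by
\[
m_v(t):=\int_\R e^{-\alpha\abs{t-s}}\abs{v(s)}\dd s.
\]
Note that $m_v\leq\frac2\alpha\norm v_\infty$ and $m_v(t)\geq e^{-\alpha\abs{t-s}}m_v(s)$. Put
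\[
B_\lambda(t):=\nabla^2U(t,0,\lambda)-\nabla^2U(t,0,\lambda_1),\qquad
G(t,y,\lambda):=U(t,y,\lambda)-\tfrac12\ip{\nabla^2U(t,0,\lambda)y,y}.
\]
Fix a compact interval $\Lambda\subset(\lambda_1,\infty)$ with $\lambda^\ast$ in its interior. Fix also a smooth function $\chi:\R^d\to[0,1]$ that equals $1$ for $\abs y\leq1$ and $0$ for $\abs y\geq2$. Since $\nabla^2G\to0$ uniformly as $y\to0$, there are $r_1>0$ and $\beta\in(0,1]$ such that
\[
N_\lambda(t,y):=\tfrac12\ip{B_\lambda(t)y,y}+\chi(y/r_1)G(t,y,\lambda)
\]
satisfies $\beta I_d\leq\nabla^2N_\lambda\leq\beta^{-1}I_d$ for all $\lambda\in\Lambda$. If $(H_2)$ holds, we take $2r_1$ smaller than the radius there. The Legendre transform $N_\lambda^\ast(t,\cdot)$ obeys the same bounds, and $\nabla N_\lambda^\ast$ is inverse to $\nabla N_\lambda$. For $v\in L^2$ we define the \emph{dual action} and the \emph{residual}
\[
\Psi_\lambda(v):=\int_\R N_\lambda^\ast(t,v(t))\dd t-\tfrac12\ip{Kv,v}_2,\qquad
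R_\lambda(v):=v-\nabla N_\lambda(\cdot,Kv).
\]

\begin{lemma}[properties of $\Psi_\lambda$]\label{lem:psi}
There are a constant $M\geq1$ and a function $\omega$ with $\omega(\lambda)\to0$ as $\lambda\to\lambda^\ast$ such that the following holds for $\lambda\in\Lambda$ and $v\in L^2$:
\begin{enumerate}[(a)]
\item $\abs{\Gamma v}\leq Mm_v$, $\norm{\Gamma v}_2\leq M\norm v_2$ and $\norm{\Gamma v}_\infty\leq M\min\set{\norm v_2,\norm v_\infty}$, as well as $\norm{R_\lambda(v)}_\infty\leq M\norm v_\infty$ and $\norm{\Gamma R_\lambda(v)}_\infty\leq M\norm{\Gamma v}_\infty$.
\item $\Psi_\lambda$ is of class $C^1$. Its gradient $\Psi_\lambda'$ and $R_\lambda$ have Lipschitz constant $M$ on $L^2$, and $\ip{\Psi_\lambda'(v)(t),R_\lambda(v)(t)}\geq\beta\abs{R_\lambda(v)(t)}^2$ for a.a.\ $t$.
\item $\abs{\Psi_\lambda(v)-\Psi_{\lambda^\ast}(v)}\leq\omega(\lambda)\norm v_2^2$.
\item If $\norm{\Gamma v}_\infty\leq r_1$, then $x=\Gamma v$ satisfies $\dot x=J\nabla H(t,x,\lambda)+J\Pi^TR_\lambda(v)$.
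\item For every interval $I=[s,t]$,
\[
\abs{\Psi_\lambda(v)-\Psi_\lambda(1_Iv)-\Psi_\lambda(v-1_Iv)}\leq M\bigl(m_v(s)^2+m_v(t)^2\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the kernel bound and $\abs{\nabla N_\lambda(t,y)}\leq\abs y/\beta$. In (b) one has $\Psi_\lambda'(v)=\nabla N_\lambda^\ast(\cdot,v)-\nabla N_\lambda^\ast(\cdot,z)$ and $R_\lambda(v)=v-z$ with $z=\nabla N_\lambda(\cdot,Kv)$, and $\nabla N_\lambda^\ast$ is strongly monotone. For (c), note that $\abs{N_\lambda-N_{\lambda^\ast}}\leq o(1)\abs y^2$, and that the supremum defining $N_\lambda^\ast(t,v)$ is attained in $\abs y\leq\abs v/\beta$. Part (d) is the identity $L_{\lambda_1}x=\Pi^Tv=\Pi^T\nabla N_\lambda(\cdot,\Pi x)+\Pi^TR_\lambda(v)$. The left-hand side in (e) equals $\abs{\ip{K1_Iv,v-1_Iv}_2}$. The kernel bound factors as $e^{-\alpha(u'-u)}=e^{-\alpha(u'-t)}e^{-\alpha(t-u)}$ for $u\leq t\leq u'$, and likewise at $s$. This gives the estimate.
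\end{proof}

\begin{lemma}[change of sign]\label{lem:sign}
Let $\lambda\in\Lambda$.
\begin{enumerate}[(a)]
\item If $\lambda<\lambda^\ast$, then there is a $\delta_\lambda>0$ such that $\ip{B_\lambda^{-1}R_\lambda(v),v}_2\geq\delta_\lambda\norm v_2^2$ whenever $\norm{\Gamma v}_\infty\leq\delta_\lambda$.
\item If $\lambda>\lambda^\ast$, then there are compactly supported $w$ with $\Psi_\lambda(w)<0$ and arbitrarily small $\norm w_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\lambda>\lambda_1$ the operator $T_\lambda:=B_\lambda^{-1}-K$ is selfadjoint and depends continuously on $\lambda$. Since $L_\lambda=L_{\lambda_1}-\Pi^TB_\lambda\Pi$, it is invertible if and only if $L_\lambda$ is. It is positive definite for $\lambda$ near $\lambda_1$, because $\norm{B_\lambda}_\infty\to0$ there. Hence it is positive definite on $(\lambda_1,\lambda^\ast)$, and the spectrum of $T_{\lambda^\ast}$ has minimum $0$. By $(H_1)$, $T_\lambda$ has negative spectrum for $\lambda>\lambda^\ast$.

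Now (a) follows from $B_\lambda^{-1}R_\lambda(v)=T_\lambda v+o(\norm v_2)$ as $\norm{\Gamma v}_\infty\to0$. Part (b) follows from $\Psi_\lambda(sw)=\frac{s^2}2\ip{T_\lambda w,w}_2+o(s^2)$, which holds for bounded $w$ with compact support.
\end{proof}

For the rest of this section we assume that there is an $r_0\in(0,r_1]$ with
\begin{equation}\label{iso}
(\lambda^\ast,r)\notin\cD\quad\text{for all }0<r\leq r_0.
\end{equation}

\begin{lemma}[lower bounds for the residual]\label{lem:res}
If \eqref{iso} holds, then:
\begin{enumerate}[(a)]
\item After shrinking $\Lambda$, there is a $\sigma>0$ such that $\norm{R_\lambda(v)}_2\geq\sigma$ whenever $\lambda\in\Lambda$ and $\frac{r_0}2\leq\norm{\Gamma v}_\infty\leq r_0$.
\item For each $\delta>0$ there are $\ell,\sigma_\delta>0$ such that $\int_{t-\ell}^{t+\ell}\abs{R_{\lambda^\ast}(v)}^2\geq\sigma_\delta$ whenever $M\norm v_\infty\leq r_0$ and $m_v(t)\geq\delta$.
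\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\lambda_k\to\lambda^\ast$, $\norm{\Gamma v_k}_\infty\leq r_0$ and $R_{\lambda_k}(v_k)(t_k+\cdot)\to0$ in $L^2_{loc}$. By Lemma~\ref{lem:psi}(d), Lemma~\ref{lem:comp} and \eqref{iso}, $\Gamma v_k(t_k+\cdot)\to0$ locally uniformly. Hence $v_k(t_k+\cdot)\to0$ in $L^2_{loc}$. If the $v_k$ are bounded in $L^\infty$, this implies $m_{v_k}(t_k)\to0$. Both claims follow by contradiction.
\end{proof}

We now distinguish whether or not $0$ is a local minimum of $\Psi_{\lambda^\ast}$ with respect to $\norm\cdot_\infty$.

\begin{proposition}[mountain passes]\label{prop:mp}
Let \eqref{iso} hold, and suppose that for each $a>0$ there is a $v\in L^2$ with $\norm v_\infty\leq a$ and $\Psi_{\lambda^\ast}(v)<0$. Then there is a $\lambda_2<\lambda^\ast$ with the following properties:
\begin{enumerate}[(a)]
\item For each $\lambda\in(\lambda_2,\lambda^\ast)$, some $(C_\lambda^p)$ has an entire solution with $0<\norm x_\infty\leq r_0$. If $H$ is recurrent, one can take $p=H$.
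\item If $(H_2)$ holds, then for a.a.\ $\lambda\in(\lambda_2,\lambda^\ast)$ some $(C_\lambda^p)$ has a homoclinic solution with $\norm x_\infty\leq r_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\mu:=\beta\sigma/(2M)$. Choose $a>0$ so small that $Ma\leq r_0/2$ and that $\kappa:=8Ma^2/\alpha^2$ satisfies $16\kappa\leq\mu r_0$.

(I) \emph{A low path.} Take $v$ with $\norm v_\infty\leq a$ and $\Psi_{\lambda^\ast}(v)=-\eps<0$. We may assume that $v$ has compact support. The function $E(s,t):=\Psi_{\lambda^\ast}(1_{[s,t]}v)$ is continuous. Among the intervals with $E(s,t)\leq-\eps$, choose one of minimal length. For $u\in(s,t]$ we then have $E(u,t)>-\eps$, and Lemma~\ref{lem:psi}(e) gives
\[
E(s,u)\leq E(s,t)-E(u,t)+\kappa\leq\kappa.
\]
Thus $\gamma_0(u):=1_{[s,u]}v$ is a path in $L^2$ that starts at $0$, satisfies $\Psi_{\lambda^\ast}\leq\kappa$, and ends at a negative value. By Lemma~\ref{lem:psi}(c) there is a $\lambda_2<\lambda^\ast$ in $\Lambda$ such that, for $\lambda\in(\lambda_2,\lambda^\ast)$, one has $\Psi_\lambda\leq2\kappa$ on $\gamma_0$ and $\Psi_\lambda<0$ at its end. Fix such a $\lambda$.

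(II) \emph{The descent flow.} Let $\eta_s$ be the flow of $v'=-R_\lambda(v)$ on $L^2$, and put
\[
\Phi_\lambda(v):=\Psi_\lambda(v)+\mu\bigl(\norm{\Gamma v}_\infty-\tfrac{r_0}2\bigr)^+.
\]
Then $\Phi_\lambda=\Psi_\lambda$ on $\gamma_0$. Along the flow, $\Psi_\lambda$ decreases at least at the rate $\beta\norm{R_\lambda}_2^2$. The second term of $\Phi_\lambda$ grows at most at the rate $\mu M\norm{R_\lambda}_2$, and only where $\norm{\Gamma v}_\infty\geq r_0/2$. So Lemma~\ref{lem:res}(a) yields, for a.a.\ $s$,
\begin{equation}\label{desc}
\tfrac{\mathrm d}{\mathrm ds}\Phi_\lambda(\eta_sv)\leq-\tfrac\beta2\norm{R_\lambda(\eta_sv)}_2^2\quad\text{as long as }\norm{\Gamma\eta_sv}_\infty\leq r_0.
\end{equation}
By the choice of $a$,
\begin{equation}\label{trap}
\Phi_\lambda(v)\leq3\kappa,\quad\Psi_\lambda(v)\geq-\kappa\qquad\Rightarrow\qquad\norm{\Gamma v}_\infty\leq\tfrac34r_0.
\end{equation}
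By Lemma~\ref{lem:psi} and Gronwall's inequality, each of $\norm{\eta_sv}_2$, $\norm{R_\lambda(\eta_sv)}_2$ and $\norm{\Gamma\eta_sv}_\infty$ changes at most by a factor $e^{M\abs{s-s'}}$ between two times $s,s'$.

Lemma~\ref{lem:sign}(a) shows that $\ip{B_\lambda^{-1}v,v}_2$ is a strict Lyapunov function near $0$. Hence $0$ is asymptotically stable, with an open basin $\mathcal U$. The same lemma gives $\norm{R_\lambda(v)}_2\geq c\norm v_2$ near $0$. Since $\Psi_\lambda(v)\geq\beta\int_0^\infty\norm{R_\lambda(\eta_sv)}_2^2\dd s$ on $\mathcal U$, it follows that
\begin{equation}\label{locmin}
\Psi_\lambda(v)\geq c'\norm v_2^2\quad\text{near }0\text{ in }L^2,\text{ for some }c'>0.
\end{equation}

(III) \emph{A solution in the hull.} The set $\mathcal V$ of points whose forward orbit enters $\set{\Psi_\lambda<0}$ is open and disjoint from $\mathcal U$. The path $\gamma_0$ starts in $\mathcal U$ and ends in $\mathcal V$, so it contains a point $v$ that lies in neither set. Put $v_s:=\eta_sv$ and $x_s:=\Gamma v_s$. Then $\Psi_\lambda(v_s)\geq0$ for all $s\geq0$. By \eqref{desc}, \eqref{trap} and continuity, $\norm{x_s}_\infty\leq\frac34r_0$ for all $s\geq0$. Moreover $\int_0^\infty\norm{R_\lambda(v_s)}_2^2\dd s<\infty$, so $R_\lambda(v_s)\to0$ as $s\to\infty$. Since $v\notin\mathcal U$, the norms $\norm{v_s}_2$ stay away from $0$. Hence Lemma~\ref{lem:sign}(a) implies
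\begin{equation}\label{nonvan}
\norm{x_s}_\infty>\delta_\lambda\quad\text{for all large }s.
\end{equation}
Shift $x_s$ so that its norm is attained at $t=0$. Lemma~\ref{lem:psi}(d) and Lemma~\ref{lem:comp} give the required solution.

(IV) \emph{Recurrent equations.} Let $H$ be recurrent, and suppose that \eqref{cde} has no entire solution with $0<\norm x_\infty\leq r_0$. By Lemma~\ref{lem:comp}, $x_s\to0$ locally uniformly as $s\to\infty$. Since $\lambda\notin\fB$, there is a $\delta\in(0,\delta_\lambda]$ with $(\lambda,\delta)\notin\cD$. Two more applications of Lemma~\ref{lem:comp}, each by contradiction, provide first an $\ell>0$ and then a neighborhood $O$ of $H$ and an $s_0$ such that for $s\geq s_0$ and $t\in\R$:
\begin{enumerate}[(i)]
\item if $\abs{x_s}\leq\delta$ on $[t-\ell,t+\ell]$, then $\abs{x_s(t)}<\delta$;
\item if $\theta_tH\in O$, then $\abs{x_s}<\delta$ on $[t-\ell,t+\ell]$.
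\end{enumerate}
Choose $t_-<t_+$ with $\theta_{t_\pm}H\in O$ and $\abs{x_{s_0}}<\delta$ outside $(t_-,t_+)$. The function
\[
g(s):=\max\set{\abs{x_s(t)}:t\notin(t_-,t_+)}
\]
is continuous. Suppose that $g(s)=\abs{x_s(t)}=\delta$ for some $s\geq s_0$ and $t\notin(t_-,t_+)$. Then (ii) gives $\abs{x_s}\leq\delta$ on $[t-\ell,t+\ell]$, contrary to (i). Thus $g(s)<\delta$ for all $s\geq s_0$. Since $x_s\to0$ on $[t_-,t_+]$, this contradicts \eqref{nonvan}, and (a) is proved.

(V) \emph{Homoclinic solutions.} Up to a term independent of $\lambda$, the function $N_\lambda$ is a convex combination of $U(\cdot,\lambda)$ and its quadratic part. So $(H_2)$ gives $N_{\lambda'}-N_\lambda\geq c(\lambda'-\lambda)\abs y^2$ on $\R^d$ for $\lambda\leq\lambda'$. Testing $N_\lambda^\ast(t,v)$ with $y=\nabla N_{\lambda'}^\ast(t,v)$ yields
\begin{equation}\label{mono}
\Phi_\lambda(v)-\Phi_{\lambda'}(v)=\Psi_\lambda(v)-\Psi_{\lambda'}(v)\geq c\beta^2(\lambda'-\lambda)\norm v_2^2.
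\end{equation}
Let $c(\lambda)$ be the infimum of $\max_\gamma\Phi_\lambda$ over all paths $\gamma$ from $0$ to $\set{\Psi_\lambda<0}$. By (I) and \eqref{locmin} we have $0<c(\lambda)\leq2\kappa$. By \eqref{mono}, $c(\lambda)$ is nonincreasing, hence differentiable almost everywhere in $(\lambda_2,\lambda^\ast)$.

Let $\lambda$ be a point of differentiability, $\eps_k\downarrow0$ and $\lambda_k:=\lambda-\eps_k$. There are a constant $C$ and paths $\gamma_k$ from $0$ to $\set{\Psi_\lambda<0}$ on which
\[
\Phi_\lambda\leq\Phi_{\lambda_k}\leq c(\lambda)+C\eps_k.
\]
We stop $\gamma_k$ if and when $\Psi_\lambda$ first reaches $-\kappa$. For large $k$, \eqref{trap} then applies on $\gamma_k$. Fix $s_1>0$ with $e^{Ms_1}\leq\frac43$, so that \eqref{desc} holds for $v\in\gamma_k$ and $0\leq s\leq s_1$. The path $\eta_{s_1}\gamma_k$ again leads from $0$ to $\set{\Psi_\lambda<0}$. Hence there is a $w_k\in\gamma_k$ with
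\[
\Phi_\lambda(w_k)\geq\Phi_\lambda(\eta_{s_1}w_k)\geq c(\lambda).
\]
By \eqref{mono}, the $w_k$ are bounded in $L^2$. By \eqref{desc}, $R_\lambda(w_k)\to0$. Since $\Phi_\lambda(w_k)\geq c(\lambda)>0$, Lemma~\ref{lem:sign}(a) gives $\norm{\Gamma w_k}_\infty>\delta_\lambda$ for large $k$. As in (III), shifts of $\Gamma w_k$ converge to a nontrivial solution of some $(C_\lambda^p)$ with norm at most $r_0$. This solution is Lipschitz, and it lies in $L^2$ by Fatou's lemma. So it is homoclinic.
\end{proof}

\begin{proposition}[minimizers]\label{prop:min}
Let \eqref{iso} hold, and suppose there is a $b>0$ such that $\Psi_{\lambda^\ast}(v)\geq0$ for all $v\in L^2$ with $\norm v_\infty\leq2b$. Then for every $\lambda>\lambda^\ast$ close to $\lambda^\ast$, the equation \eqref{cde} itself has an entire solution with $0<\norm x_\infty\leq r_0$.
\end{proposition}
\begin{proof}
We may assume $Mb\leq r_0$.

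(I) \emph{Excursions cost action.} Let $v\in L^2$ with $\norm v_\infty\leq b$. The function $w:=v-\frac\beta MR_{\lambda^\ast}(v)$ satisfies $\norm w_\infty\leq2b$, so Lemma~\ref{lem:psi}(b) gives
\[
0\leq\Psi_{\lambda^\ast}(w)\leq\Psi_{\lambda^\ast}(v)-\tfrac{\beta^2}{2M}\norm{R_{\lambda^\ast}(v)}_2^2.
\]
Integrate the estimate of Lemma~\ref{lem:res}(b) over $\set{t:m_v(t)\geq\delta}$. For each $\delta>0$ we obtain a $c_\delta>0$, independent of $v$, with
\begin{equation}\label{peierls}
\Psi_{\lambda^\ast}(v)\geq c_\delta\meas\set{t:m_v(t)\geq\delta}.
\end{equation}

(II) \emph{Constrained minimizers are small.} For $\lambda\in\Lambda$ and $T>0$, let $v$ minimize $\Psi_\lambda$ among all functions with $\norm v_\infty\leq b$ that vanish outside $[-T,T]$. A minimizer exists because this set is weakly compact, $N_\lambda^\ast$ is convex, and $K$ is compact on $L^2([-T,T])$. For any $I=[s,t]$, compare $v$ with $v-1_Iv$. Lemma~\ref{lem:psi}(c) and (e) give
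\begin{equation}\label{local}
\Psi_{\lambda^\ast}(1_Iv)\leq M\bigl(m_v(s)^2+m_v(t)^2\bigr)+\omega(\lambda)b^2(t-s).
\end{equation}

\underline{Claim}: \emph{For each $\eps>0$ one has $m_v<\eps$ on $\R$ for all $T$, provided $\lambda$ is close to $\lambda^\ast$.}

By \eqref{peierls} and $m_w(t)\geq e^{-\alpha\abs{t-s}}m_w(s)$, there is an $e_0>0$ such that $\Psi_{\lambda^\ast}(w)\geq e_0$ whenever $\norm w_\infty\leq b$ and $\norm{m_w}_\infty\geq\eps/2$. Choose $\delta\in(0,\eps]$, then $\ell$, and then $\lambda$ such that
\[
4M\delta^2\leq e_0,\qquad
\tfrac{2b}\alpha e^{-\alpha\ell}\leq\tfrac\delta2,\qquad
c_{\delta/2}\,\ell>\tfrac{8Mb^2}{\alpha^2}+1,\qquad
6\omega(\lambda)b^2\ell<\min\set{1,\tfrac{e_0}2}.
\]
Suppose that $m_v(t_0)\geq\eps$, and put $I:=[t_0-3\ell,t_0+3\ell]$. By \eqref{local} and \eqref{peierls}, the set where $m_{1_Iv}\geq\delta/2$ has measure less than $\ell$. So it misses some $s\in[t_0-2\ell,t_0-\ell]$ and some $t\in[t_0+\ell,t_0+2\ell]$. Both points have distance at least $\ell$ from $\R\setminus I$, whence $m_v(s)<\delta$ and $m_v(t)<\delta$. The function $w:=1_{[s,t]}v$ satisfies $m_w(t_0)\geq\eps-\delta/2\geq\eps/2$. Now \eqref{local} gives the contradiction
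\[
e_0\leq\Psi_{\lambda^\ast}(w)\leq2M\delta^2+4\omega(\lambda)b^2\ell<e_0.
\]

(III) \emph{Passage to the limit.} Take $\eps:=\beta b/M$ and a $\lambda>\lambda^\ast$ for which the claim holds. Write $v_T$ for the minimizer. Then $\norm{\Gamma v_T}_\infty\leq\beta b\leq r_0$, and $z:=1_{[-T,T]}\nabla N_\lambda(\cdot,Kv_T)$ satisfies the constraints. Hence
\[
0\leq\ip{\Psi_\lambda'(v_T),z-v_T}_2\leq-\beta\int_{-T}^T\abs{R_\lambda(v_T)}^2.
\]
So $\Gamma v_T$ solves \eqref{cde} on $[-T,T]$. Along a sequence $T\to\infty$, it converges locally uniformly to an entire solution $x$ of \eqref{cde} with $\norm x_\infty\leq r_0$.

Suppose that $x=0$. Then $v_T$ and $m_{v_T}$ tend to $0$ locally uniformly. By Lemma~\ref{lem:sign}(b) there is a $w$, supported in a compact interval $I$, with $\norm w_\infty\leq b$ and $\Psi_\lambda(w)<0$. For large $T$, the function $w+v_T-1_Iv_T$ satisfies the constraints, and
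\begin{align*}
\Psi_\lambda(w+v_T-1_Iv_T)&=\Psi_\lambda(w)+\Psi_\lambda(v_T-1_Iv_T)-\ip{w,K(v_T-1_Iv_T)}_2\\
&=\Psi_\lambda(w)+\Psi_\lambda(v_T)+o(1).
\end{align*}
This contradicts the minimality of $v_T$.
\end{proof}

\section{Rotation numbers}\label{sec4}

In this section $n=1$, and only $(H_0)$ is assumed. We fix an ergodic $\theta$-invariant probability measure $\nu$ on $\sH$. Such a measure exists because $\sH$ is compact. For a nontrivial solution $x$ on $[a,b]$, let $\Delta(x;a,b)$ be the increment of a continuous argument of $x(t)\in\C$. By $(H_0)$, the angular velocity is uniformly bounded for $(x,\lambda)$ in bounded sets.

\begin{lemma}\label{lem:rot}
Let $\lambda_0\in\R$ and $\ell\geq1$. There are a continuous function $h_\ell:\sH\to\R$ and $\delta,c>0$ such that
\[
\abs{\Delta(x;a,b)-\int_a^bh_\ell(\theta_tp)\dd t}\leq\frac{2\pi}\ell(b-a)+c
\]
for all $p\in\sH$, $\abs{\lambda-\lambda_0}\leq\delta$ and $a<b$. Here $x$ is any nontrivial solution of $(V_\lambda^p)$, or of $(C_\lambda^p)$ with $\abs x\leq\delta$ on $[a,b]$.
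\end{lemma}
\begin{proof}
Put $h_\ell(p):=\Delta(y;0,\ell)/\ell$, where $y$ solves $(V_{\lambda_0}^p)$ with $y(0)=1$. The increments of two nontrivial solutions of $(V_{\lambda_0}^p)$ differ by less than $\pi$. For small $\delta$, the scalar equation for $\arg x$ is a uniformly small perturbation of the one coming from $(V_{\lambda_0}^p)$. So Gronwall's inequality gives $\abs{\Delta(x;t,t+\ell)-\ell h_\ell(\theta_tp)}\leq2\pi$. Integrate over $t\in[a,b-\ell]$ and divide by $\ell$. The boundary terms, and the case $b-a\leq\ell$, are absorbed in $c$.
\end{proof}

By Lemma~\ref{lem:rot} and the ergodic theorem, the \emph{rotation number}
\[
\rho(\lambda):=\lim_{t\to\infty}\tfrac1t\Delta(y;0,t),\qquad y\neq0\text{ a solution of }(V_\lambda^p),
\]
exists and is constant for $\nu$-a.a.\ $p$. It satisfies $\abs{\rho(\lambda)-\int h_\ell\dd\nu}\leq2\pi/\ell$ near $\lambda_0$, so $\rho$ is continuous.

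Fix $\varrho\in\R$. We call a point $(\lambda,r)\in\R\times[0,\infty)$ \emph{slow} if there are a continuous $h:\sH\to\R$ with $\int h\dd\nu<\varrho$ and a constant $c$ such that
\[
\Delta(x;a,b)\leq\int_a^bh(\theta_tp)\dd t+c
\]
for all $p\in\sH$ and $a<b$. Here $x$ is any nontrivial solution of $(V_\lambda^p)$, or of $(C_\lambda^p)$ with $\abs x\leq r$ on $[a,b]$. \emph{Fast} points are defined by reversing both inequalities. Let $\mathcal N_-$ and $\mathcal N_+$ be the interiors, in $\R\times[0,\infty)$, of the sets of slow and of fast points. They are disjoint, and Lemma~\ref{lem:rot} shows that
\begin{equation}\label{axis}
(\lambda,0)\in\mathcal N_\pm\quad\Leftrightarrow\quad\pm(\rho(\lambda)-\varrho)>0.
\end{equation}

The next lemma is the only place where preservation of area is used.

\begin{lemma}[escaping arcs]\label{lem:arc}
Let $\lambda\in\R$ and $r,T>0$. Suppose that every solution of any $(C_\lambda^p)$ with $\abs x\leq r$ on $[t-T,t+T]$ satisfies $\abs{x(t)}<r$. Then there are a $T'\geq T$, an open set $O\subseteq\sH$ with $\nu(O)>0$, and a simple polygonal arc $\gamma:[0,1]\to\C$ with $\gamma(0)=0$, such that the solutions of $(C_\lambda^p)$, $p\in O$, satisfy:
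\begin{enumerate}[(a)]
\item if $x(0)\in\gamma([0,1])$, then $\abs x<r$ on $[0,T]$;
\item if $x(0)=\gamma(1)$, then $\abs{x(t)}>r$ for some $t\in[0,T']$.
\end{enumerate}
The same holds in backward time.
\end{lemma}
\begin{proof}
For $p\in\supp\nu$, consider the open set of initial values $x(0)$ whose solution satisfies $\abs x<r$ on $[0,T]$. Let $\Omega(p)$ be its component containing $0$. Suppose that for some $p$ a solution starting in $\Omega(p)$ leaves the closed disc of radius $r$. Join its initial value to $0$ by a simple polygonal arc in $\Omega(p)$. By continuous dependence, a small neighborhood $O$ of $p$ has the required properties.

Otherwise all these solutions satisfy $\abs x\leq r$ for $t\geq0$, and then $\abs x<r$ by the assumption on $T$. By connectedness, the flow maps $\Omega(p)$ into $\Omega(\theta_tp)$ for $t\geq0$. Hence
\[
\Omega:=\set{(p,\xi):p\in\supp\nu,\ \xi\in\Omega(p)}
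\]
is forward invariant under the skew-product flow. It is open in $\supp\nu\times\C$ and has finite measure for the product of $\nu$ and Lebesgue measure. The flow preserves this measure, so the image of $\Omega$ at each time $k=1,2,\ldots$ has full measure in $\Omega$. Thus almost every point of $\Omega$ lies on an entire solution with $\abs x\leq r$. By Lemma~\ref{lem:comp}, so does every point of $\overline\Omega$. But the solution through a boundary point of $\Omega(p)$ reaches $\abs x=r$ during $[0,T]$. This contradicts the assumption on $T$.
\end{proof}

\begin{proposition}[separation]\label{prop:sep}
No path in $(\R\times(0,\infty))\setminus\cD$ joins a slow point to a fast point.
\end{proposition}
\begin{proof}
Let $s\mapsto(\lambda(s),r(s))$, $s\in[0,1]$, be such a path. Let it be slow at $s=0$ with the function $h_-$, and fast at $s=1$ with the function $h_+$.

(I) \emph{Slowly varying parameters.} For $p\in\sH$ and $\varsigma:\R\to[0,1]$ consider
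\begin{equation}\label{wall}
\dot x=J\nabla p\bigl(t,x,\lambda(\varsigma(t))\bigr).
\end{equation}
Call a solution \emph{confined} on an interval if $\abs{x(t)}\leq r(\varsigma(t))$ there. We claim that there is a $T\geq1$ with the following property: if $\varsigma$ has Lipschitz constant at most $T^{-2}$ and $x$ is confined on $[t_0-T,t_0+T]$, then the inequality is strict at $t_0$. Otherwise we take counterexamples with $T\to\infty$ and shift $t_0$ to $0$. A subsequence of the functions $\varsigma$ converges locally uniformly to a constant $s$. Then Lemma~\ref{lem:comp} gives $(\lambda(s),r(s))\in\cD$, a contradiction.

Apply Lemma~\ref{lem:arc} with this $T$, in forward time at $s=0$ and in backward time at $s=1$. We obtain arcs $\gamma_0,\gamma_1$, open sets $O_0,O_1$ and a common $T'$. By ergodicity there is a $p\in O_0$ with $\theta_bp\in O_1$ for arbitrarily large $b$, and with
\begin{equation}\label{drift}
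\int_0^b(h_+-h_-)(\theta_tp)\dd t\to\infty\quad\text{as }b\to\infty.
\end{equation}

(II) \emph{A shooting problem.} Fix such a $p$ and a large $b$ with $\theta_bp\in O_1$. Put $\tau_0:=T'$ and $\tau_1:=b-T'-T^2$. For $(\xi,\tau)$ in the rectangle $\mathcal R:=[0,1]\times[\tau_0,\tau_1]$, let $x$ be the solution of \eqref{wall} with
\[
x(0)=\gamma_0(\xi),\qquad\varsigma(t)=\min\set{1,(t-\tau)^+/T^2}.
\]
Thus $\varsigma=0$ on $[0,T']$ and $\varsigma=1$ on $[b-T',b]$. Let $Z\subseteq\mathcal R$ be the closed set of pairs for which $x$ is confined on $[0,b]$. It contains the side $\xi=0$, and it misses the side $\xi=1$ by Lemma~\ref{lem:arc}(b). Moreover,
\begin{equation}\label{strict}
\begin{gathered}
(\xi,\tau)\in Z\ \text{ and }\ x(b)\in\gamma_1([0,1])\\
\Rightarrow\quad\abs{x(t)}<r(\varsigma(t))\text{ on }[0,b]\ \text{ and }\ x(b)\neq\gamma_1(1).
\end{gathered}
\end{equation}
Indeed, the strict inequality holds on $[0,T]$ and $[b-T,b]$ by Lemma~\ref{lem:arc}(a), and in between by (I). The last assertion is Lemma~\ref{lem:arc}(b).

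By App.~\ref{appB} there is a homeomorphism $g$ of $\C$ that is the identity near $0$ and maps $\gamma_1([0,1])$ onto a segment $[0,z_1]$. The quotient $g(z)/z$ has a continuous argument $\vartheta_1(z)$ on $\C$ that vanishes near $0$. Let $\vartheta_0(\xi)$ be a continuous argument of $\gamma_0(\xi)$. It is constant for small $\xi>0$. On $Z$ we define
\[
\Theta(\xi,\tau):=\vartheta_0(\xi)+\Delta(x;0,b)+\vartheta_1(x(b)).
\]
For $\xi>0$ this is an argument of $g(x(b))$. For $\xi=0$ we evaluate $\Delta$ on the solution of the linearization of \eqref{wall} that starts in the initial direction of $\gamma_0$. Then $\Theta$ is continuous on $Z$.

If $\tau=\tau_0$, then $\varsigma=1$ on all of $[0,b]$ except for an interval of fixed length. If $\tau=\tau_1$, the same is true of $\varsigma=0$. So there is a $c$, independent of $b$, such that on $Z$
\[
\Theta(\xi,\tau_0)\geq\int_0^bh_+(\theta_tp)\dd t-c,\qquad
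\Theta(\xi,\tau_1)\leq\int_0^bh_-(\theta_tp)\dd t+c.
\]
By \eqref{drift}, we can take $b$ so large that some argument $\vartheta$ of $z_1$ lies strictly between these two bounds.

(III) \emph{The contradiction.} Extend $\Theta$ continuously, first to the sides $\tau=\tau_0$ and $\tau=\tau_1$ with values $>\vartheta$ and $<\vartheta$ respectively, and then to $\mathcal R$. By App.~\ref{appB}, the set $\set{\Theta=\vartheta}$ contains a continuum $\mathcal K$ joining the sides $\xi=0$ and $\xi=1$. The set
\[
Y:=\set{(\xi,\tau)\in\mathcal K\cap Z:x(b)\in\gamma_1([0,1])}
\]
is closed and contains the points of $\mathcal K$ with $\xi=0$. It is also open in $\mathcal K$. Indeed, by \eqref{strict}, a neighborhood of any point of $Y$ lies in $Z$. On this neighborhood, $\Theta=\vartheta$ forces $g(x(b))$ to lie on the ray from $0$ through $z_1$. Since $g(x(b))\neq z_1$ at the given point, it stays in $[0,z_1]$ nearby. Hence $Y=\mathcal K$. This is impossible, because $Z$ misses the side $\xi=1$.
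\end{proof}

\section{Local and global bifurcations of bounded entire solutions}\label{sec5}

\begin{theorem}[bifurcation from the edges of the spectrum]\label{thm:edge}
If $(H_0$--$H_1)$ hold, then
\[
\partial\fC\subseteq\fB\subseteq\fC.
\]
More precisely, let $\lambda^\ast\in\R$ be an endpoint of a gap. Then at least one of the following alternatives holds:
\begin{enumerate}[(a)]
\item For each $r>0$, some $(C_{\lambda^\ast}^p)$ has an entire solution with $0<\norm x_\infty\leq r$.
\item For every $\lambda$ in the gap close to $\lambda^\ast$, some $(C_\lambda^p)$ has a bounded entire solution $x_\lambda\neq0$. If $H$ is recurrent, one can take $p=H$. If $(H_2)$ holds, then for almost every such $\lambda$, some $(C_\lambda^p)$ has a homoclinic solution $x_\lambda$.
\item For every $\lambda$ close to $\lambda^\ast$ on the other side, \eqref{cde} itself has a bounded entire solution $x_\lambda\neq0$.
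\end{enumerate}
In (b) and (c), $\norm{x_\lambda}_\infty\to0$ as $\lambda\to\lambda^\ast$.
\end{theorem}
\begin{proof}
Replacing $H(t,x,\lambda)$ by $-H(-t,x,-\lambda)$ reverses time and parameter and preserves all hypotheses. So we may assume that $\lambda^\ast$ is the right endpoint of the gap, as in Sect.~\ref{sec3}. If (a) fails, then \eqref{iso} holds for some $r_0$, and one of Props.~\ref{prop:mp} and \ref{prop:min} applies. They give (b) and (c) respectively, with $\norm{x_\lambda}_\infty\leq r_0$. Since $\cD$ is closed in $\R\times(0,\infty)$, \eqref{iso} forces $\norm{x_\lambda}_\infty\to0$.

Thus $\fB$ contains all endpoints of gaps. These are dense in $\partial\fC$, and Prop.~\ref{prop:nec} completes the proof.
\end{proof}

\begin{corollary}
If $(H_0$--$H_1)$ hold and $\fC$ has empty interior, then $\fB=\fC$.
\end{corollary}

This applies, for example, to \eqref{model} whenever the spectrum is a Cantor set, a phenomenon found for limit periodic potentials by Moser \cite{Mos}. For one degree of freedom, interior points of $\fC$ can be reached as well.

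\begin{theorem}[global bifurcation in the plane]\label{thm:global}
Let $n=1$, let $(H_0)$ hold, and let $\rho$ be the rotation number for an ergodic measure on $\sH$. Suppose that $\lambda_-<\lambda_+$ and that $\varrho$ lies strictly between $\rho(\lambda_-)$ and $\rho(\lambda_+)$. Then there is a closed connected set $\cC\subseteq\overline{\cD}$ containing a point $(\lambda^\ast,0)$ with $\lambda^\ast\in(\lambda_-,\lambda_+)$. Every point $(\lambda,0)\in\cC$ satisfies $\rho(\lambda)=\varrho$, and at least one of the following alternatives holds:
\begin{enumerate}[(a)]
\item $\cC$ is unbounded,
\item $\cC$ contains a point $(\lambda_\ast,0)$ with $\lambda_\ast\notin[\lambda_-,\lambda_+]$.
\end{enumerate}
In particular, $\fB$ contains every point near which $\rho$ is not constant. If $(H_1)$ holds as well, then $\cC$ is unbounded.
\end{theorem}
\begin{proof}
The set $\mathcal F:=\overline{\cD}\setminus(\mathcal N_-\cup\mathcal N_+)$ is closed. By \eqref{axis}, it meets the axis $r=0$ only where $\rho=\varrho$. Also by \eqref{axis}, one of the points $(\lambda_\pm,0)$ lies in $\mathcal N_-$ and the other in $\mathcal N_+$.

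Suppose that a path in $(\R\times[0,\infty))\setminus\mathcal F$ joins these points. Shifting it slightly upwards gives a path in $\R\times(0,\infty)$ from $\mathcal N_-$ to $\mathcal N_+$ that meets $\cD$ only inside $\mathcal N_-\cup\mathcal N_+$. Let $S_\pm$ consist of the times at which the path lies in $\cD\cap\mathcal N_\pm$, together with the time of its endpoint in $\mathcal N_\pm$. These two sets are compact and disjoint. Between a closest pair of times in $S_-$ and $S_+$, the path avoids $\cD$. Shortening this piece a little at both ends contradicts Prop.~\ref{prop:sep}.

Hence the union of $\mathcal F$ and its mirror image in the axis separates $(\lambda_-,0)$ from $(\lambda_+,0)$ in $\R^2$. By App.~\ref{appB}, so does one of its components. This component meets the segment between the two points and is therefore symmetric. Its upper half $\cC$ is closed and connected. If neither (a) nor (b) held, two segments of the axis and a large semicircle would join the two points without meeting the component.

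Finally, under $(H_1)$ the angular velocity of $(V_\lambda^p)$ is nondecreasing in $\lambda$. So $\rho$ is nondecreasing, which excludes (b).
\end{proof}

\begin{corollary}[almost periodic Sturm--Liouville problems]
Consider \eqref{model} with $n=1$ and a Bohr almost periodic potential $Q$. Let $F$ be any function with the properties in $(H_0)$ and $\nabla^2F(t,0,\lambda)=0$. Then $\fB$ is the spectrum of $-\mathrm d^2/\mathrm dt^2+Q$. For each $\varrho>0$ there is an unbounded closed connected subset of $\overline\cD$ that meets the axis $r=0$, and meets it only in $\rho^{-1}(\varrho)\times\set0$.
\end{corollary}
\begin{proof}
Johnson and Moser \cite{JM} proved that the rotation number is the same for all potentials in the hull of $Q$, that it is continuous and nondecreasing with range $[0,\infty)$, and that the spectrum consists exactly of the points near which it is not constant. Now apply Thm.~\ref{thm:global} and Prop.~\ref{prop:nec}.
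\end{proof}

\section{Illustrations}\label{sec6}

\begin{example}\label{ex:auto}
The following scalar equations have $\fC=[0,\infty)$, and we take $\lambda^\ast=0$.

(1) For $-\ddot u=\lambda u$, the constants give alternative (a) of Thm.~\ref{thm:edge}.

(2) For $-\ddot u-u^2=\lambda u$, alternative (a) fails, since solutions at $\lambda=0$ are concave. Alternative (b) is realized by the homoclinic solutions $\frac32\abs\lambda\cosh^{-2}(\sqrt{\abs\lambda}\,t/2)$ for $\lambda<0$.

(3) For $-\ddot u+u^3=\lambda u$ only (c) holds, because $u^2$ is convex when $\lambda\leq0$. This equation has no homoclinic solution for any $\lambda$. So ``bounded'' cannot be replaced by ``homoclinic'' in the definition of $\fB$.

(4) The equation $-\ddot u+u^2\dot u=\lambda u$ is not Hamiltonian. For $\lambda>0$, the energy $\dot u^2+\lambda u^2$ increases strictly along nontrivial solutions, and none of them is bounded. Since $\rho(\lambda)=\sqrt\lambda$ there, Thm.~\ref{thm:global} fails without preservation of area.
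\end{example}

We finally show that interior points of $\fC$ need not be bifurcation values when $n\geq2$. The idea is to put the nonlinearity into resonance with the linear part for all parameters and all small amplitudes. This needs approximate solutions of $\dot v=i\lambda v$ that never vanish and depend continuously on $\lambda$, uniformly in $t$. They exist once a second complex dimension is available.

\begin{lemma}\label{lem:quasi}
There are $c_0,c_1>0$ and a function $v=v(t,\ell,\lambda)\in\C^2$, defined for $t,\lambda\in\R$ and $\ell\geq0$ and smooth in $(t,\ell)$, such that
\[
c_0\leq\abs v\leq1,\qquad\abs{\partial_tv-i\lambda v}\leq3^{1-\ell},\qquad\abs{\partial_\ell v}+\abs{\partial_\ell^2v}\leq c_1.
\]
For $\ell$ in a bounded set, $v$ and its $\ell$-derivatives have a common period in $t$ and are Lipschitz in $\lambda$, uniformly in $t$.
\end{lemma}
\begin{proof}
Let $\psi(s):=(1-\abs s)^+$, and let $e_k\in\C^2$ be the first unit vector for even $k$ and the second for odd $k$. Define signs by $a_{0,k}:=1$ and
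\[
a_{j+1,3k}:=a_{j,k},\qquad a_{j+1,3k+1}:=-a_{j,k+1},\qquad a_{j+1,3k+2}:=a_{j,k}.
\]
Put
\[
v_j(t,\lambda):=\sum_{k\in\Z}\psi(3^j\lambda-k)\,a_{j,k}\exp(ik3^{-j}t)\,e_k.
\]
Then $\abs{v_j}\leq1$ and $\abs{\partial_tv_j-i\lambda v_j}\leq3^{-j}$. Let $\phi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $\ell\in[j,j+1]$, set $v:=(1-s)v_j+sv_{j+1}$ with $s:=\phi(\ell-j)$. Only the lower bound on $\abs v$ needs proof.

Write $3^j\lambda=k+y$ with $y\in[0,1]$, and put $\zeta:=\exp(i3^{-j-1}t)$ and $\psi_q:=\psi(3y-q)$. The two components of $v$ have the moduli $\abs{b_0+b_2\zeta^2}$ and $\abs{b_3\zeta^2-b_1}$, where
\[
b_0=(1-s)(1-y)+s\psi_0,\quad b_1=s\psi_1,\quad b_2=s\psi_2,\quad b_3=(1-s)y+s\psi_3.
\]
These numbers are nonnegative with sum $1$. The two moduli vanish together only if $b_0=b_2$ and $b_1=b_3$. Since $\zeta^2$ cannot equal both $-1$ and $1$, one of these pairs must be zero and the other equal to $\frac12$. If $b_0=0$, then $s=1$ or $y=1$. In either case $b_1b_3=0$, because $\psi_1\psi_3=0$ and $\psi_1=0$ at $y=1$. In the same way, $b_3=0$ implies $b_0b_2=0$. Thus $v\neq0$, and compactness in $(s,y,\zeta)$ gives a bound $c_0$ independent of $j$ and $k$.
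\end{proof}

\begin{theorem}[spectrum without bifurcation]\label{thm:example}
For each $n\geq2$ there is a Hamiltonian $H(t,z,\lambda)=\frac\lambda2\abs z^2+G(t,z,\lambda)$ on $\C^n$, limit periodic in $t$, which satisfies $(H_0$--$H_1)$ and has $\fC=\R$ and $\fB=\emptyset$.
\end{theorem}
\begin{proof}
Regard $\C^2$ as a subspace of $\C^n$, and fix $\kappa\in(0,\frac12]$ with $16c_1\kappa\leq c_0^2$. For $r=\abs z\in(0,\frac12]$ put
\[
\ell(r):=-2\kappa\log_3r,\qquad v:=v(t,\ell(r),\lambda),\qquad G:=r^{1+\kappa}\ip{v,z},
\]
with the real inner product. Set $G=0$ at $z=0$, and cut $G$ off smoothly in $\frac12<r<1$. Then $\nabla^2G=O(r^\kappa)$ uniformly in $t$ and $\lambda$. Outside any neighborhood of $z=0$, only bounded values of $\ell$ occur. So $H$ is limit periodic and satisfies $(H_0$--$H_1)$ with $\Pi=I_{2n}$. Its linearization is $\dot z=i\lambda z$, whence $\fC=\R$.

For $0<r\leq\frac12$ the equation reads
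\[
\dot z=i(\lambda+g)z+ir^{1+\kappa}v,\qquad
g:=(1+\kappa)r^{\kappa-1}\ip{v,z}+r^\kappa\ell'(r)\ip{\partial_\ell v,z}.
\]
Hence $\dot r=r^\kappa\ip{iv,z}$. In particular $\abs{\dot r}\leq r^{1+\kappa}$, and $f:=r^{1-\kappa}/(1-\kappa)$ satisfies $\dot f=\ip{iv,z}$. Using $\abs{\ell'(r)}\leq2\kappa/r$ and $3^{-\ell}=r^{2\kappa}$, we obtain
\begin{align*}
\ddot f&=r^{1+\kappa}\abs v^2+g\ip{v,z}+\ell'(r)\dot r\ip{i\partial_\ell v,z}+\ip{i(\partial_tv-i\lambda v),z}\\
&\geq r^{1+\kappa}\bigl(c_0^2-4c_1\kappa-3r^\kappa\bigr).
\end{align*}
So there is an $r_0>0$, independent of $\lambda$, such that $\ddot f\geq\frac12c_0^2r^{1+\kappa}$ wherever $0<r\leq r_0$.

An entire solution of any $(C_\lambda^p)$ with $0<\norm z_\infty<r_0$ is a locally uniform limit of solutions of shifted equations. So it satisfies the same inequality in the sense of distributions. Then $f$ is bounded and strictly convex on $\R$, which is impossible. Thus $\fB=\emptyset$.
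\end{proof}

The nonlinearity in this example depends on $\lambda$, as $(H_0$--$H_1)$ allow. We do not know whether such an example exists with a nonlinearity independent of $\lambda$.

\appendix

\section{Topological dynamics and dichotomies}\label{appA}

Hulls of Carath\'eodory functions are treated in \cite{Art} and \cite[App.~A]{LPS}. The version used here includes the parameter and the second derivative, and it can be obtained as follows. For $p=\theta_sH$, consider the primitives $\int_0^t\nabla^jp(u,x,\lambda)\dd u$, $j=0,1,2$. By $(H_0)$ they are bounded and equicontinuous on compact sets, uniformly in $s$. The Arzel\`a--Ascoli theorem shows that their closure under locally uniform convergence is compact and metrizable. The difference quotients in $t$ of any limit obey the bounds and moduli of continuity of $H$. So the limit is the primitive of a function satisfying $(H_0)$ with the same data, which is unique up to a null set of times. Time shifts act continuously on the primitives. The argument of Lemma~\ref{lem:comp} and uniqueness of solutions show that solutions of $(C_\lambda^p)$ and $(V_\lambda^p)$ depend continuously on $p$, $\lambda$ and the initial value.

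For a bounded measurable matrix function $B$, the operator $\frac{\mathrm d}{\mathrm dt}-B:W^{1,2}\to L^2$ is invertible if and only if $\dot x=B(t)x$ has an exponential dichotomy on $\R$ \cite{BG}. In this case the inverse is the integral operator given by Green's function, which decays exponentially. The same integral gives the unique bounded solution for each bounded inhomogeneity \cite{Cop}. A dichotomy on $\R$ passes to all equations in the hull with the same constants, because the transition matrices converge and the projectors are bounded.

\section{Plane topology}\label{appB}

We used three classical facts.
\begin{enumerate}[(i)]
\item Let a continuous function on a rectangle be positive on one side and negative on the opposite side. Then its zero set contains a continuum joining the other two sides. This is the one-dimensional case of the continuation principle in \cite{Bro}.
\item A simple polygonal arc can be mapped onto its first edge by a homeomorphism of the plane that is the identity near its initial point. One removes the last edge by a homeomorphism supported near that edge, and repeats.
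\item If a closed subset of $\R^2$ separates two points, then so does one of its components \cite[Ch.~V, Thm.~14.3]{New}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{APR} V.~Anagnostopoulou, C.~P\"otzsche and M.~Rasmussen, \emph{Nonautonomous Bifurcation Theory}, Springer, Cham, 2023.

\bibitem{Art} Z.~Artstein, \emph{Topological dynamics of an ordinary differential equation}, J. Differential Equations \textbf{23} (1977), 216--223.

\bibitem{AL} S.~Aubry and P.~Y.~Le~Daeron, \emph{The discrete Frenkel--Kontorova model and its extensions I}, Phys. D \textbf{8} (1983), 381--422.

\bibitem{BG} A.~Ben-Artzi and I.~Gohberg, \emph{Dichotomy of systems and invertibility of linear ordinary differential operators}, Oper. Theory Adv. Appl. \textbf{56} (1992), 90--119.

\bibitem{Bir} G.~D.~Birkhoff, \emph{Surface transformations and their dynamical applications}, Acta Math. \textbf{43} (1922), 1--119.

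\bibitem{Boe} R.~B\"ohme, \emph{Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme}, Math. Z. \textbf{127} (1972), 105--126.

\bibitem{Bro} F.~E.~Browder, \emph{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. \textbf{4} (1960), 183--191.

\bibitem{BJ} B.~Buffoni and L.~Jeanjean, \emph{Minimax characterization of solutions for a semi-linear elliptic equation with lack of compactness}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 377--404.

\bibitem{CE} F.~H.~Clarke and I.~Ekeland, \emph{Hamiltonian trajectories having prescribed minimal period}, Comm. Pure Appl. Math. \textbf{33} (1980), 103--116.

\bibitem{Cop} W.~A.~Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, Berlin, 1978.

\bibitem{CES} V.~Coti~Zelati, I.~Ekeland and \'E.~S\'er\'e, \emph{A variational approach to homoclinic orbits in Hamiltonian systems}, Math. Ann. \textbf{288} (1990), 133--160.

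\bibitem{FPR} P.~M.~Fitzpatrick, J.~Pejsachowicz and L.~Recht, \emph{Spectral flow and bifurcation of critical points of strongly-indefinite functionals I}, J. Funct. Anal. \textbf{162} (1999), 52--95.

\bibitem{GJ} J.~Giacomoni and L.~Jeanjean, \emph{A variational approach to bifurcation into spectral gaps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 651--674.

\bibitem{HKS} H.-P.~Heinz, T.~K\"upper and C.~A.~Stuart, \emph{Existence and bifurcation of solutions for nonlinear perturbations of the periodic Schr\"odinger equation}, J. Differential Equations \textbf{100} (1992), 341--354.

\bibitem{Jea} L.~Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 787--809.

\bibitem{JM} R.~Johnson and J.~Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.

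\bibitem{LY} P.~Le~Calvez and J.-C.~Yoccoz, \emph{Un th\'eor\`eme d'indice pour les hom\'eomorphismes du plan au voisinage d'un point fixe}, Ann. of Math. (2) \textbf{146} (1997), 241--293.

\bibitem{LW} C.~Li and J.~Wang, \emph{Dynamic bifurcation of nonautonomous evolution equations: invariant manifold methods}, arXiv:2609.08107.

\bibitem{LPS} I.~P.~Longo, C.~P\"otzsche and R.~Skiba, \emph{Global bifurcation of homoclinic solutions}, arXiv:2409.03851.

\bibitem{Mar} A.~Marino, \emph{La biforcazione nel caso variazionale}, Confer. Sem. Mat. Univ. Bari \textbf{132} (1973).

\bibitem{Mos} J.~Moser, \emph{An example of a Schr\"odinger equation with almost periodic potential and nowhere dense spectrum}, Comment. Math. Helv. \textbf{56} (1981), 198--224.

\bibitem{New} M.~H.~A.~Newman, \emph{Elements of the Topology of Plane Sets of Points}, 2nd ed., Cambridge Univ. Press, 1951.

\bibitem{Pan} A.~Pankov, \emph{Gap solitons in almost periodic one-dimensional structures}, arXiv:1410.3287.

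\bibitem{Pej} J.~Pejsachowicz, \emph{Bifurcation of homoclinics of Hamiltonian systems}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2055--2065.

\bibitem{PS} C.~P\"otzsche and R.~Skiba, \emph{Evans function, parity and nonautonomous bifurcations}, arXiv:2503.07221.

\bibitem{Rab71} P.~H.~Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. \textbf{7} (1971), 487--513.

\bibitem{Rab77} P.~H.~Rabinowitz, \emph{A bifurcation theorem for potential operators}, J. Funct. Anal. \textbf{25} (1977), 412--424.

\bibitem{SS} R.~J.~Sacker and G.~R.~Sell, \emph{Existence of dichotomies and invariant splittings for linear differential systems I}, J. Differential Equations \textbf{15} (1974), 429--458.

\bibitem{STT} E.~Serra, M.~Tarallo and S.~Terracini, \emph{On the existence of homoclinic solutions for almost periodic second order systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 783--812.

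\bibitem{SSW} R.~Skiba, D.~Strzelecki and N.~Waterstraat, \emph{An index theorem in relative K-theory for first-order systems}, arXiv:2603.20523.

\bibitem{Str} M.~Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{160} (1988), 19--64.

\bibitem{Stu} C.~A.~Stuart, \emph{Bifurcation into spectral gaps}, Bull. Belg. Math. Soc. Simon Stevin, supplement (1995).

\bibitem{War} J.~R.~Ward, Jr., \emph{A topological method for bounded solutions of nonautonomous ordinary differential equations}, Trans. Amer. Math. Soc. \textbf{333} (1992), 709--720.

\end{thebibliography}

\end{document}
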